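\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}

\def \NN {\mathbb N}
\def \RR {\mathbb R}
\def \A {{\mathcal A}}
\def \I {{\mathcal I}}
\def \J {{\mathcal J}}
\def \P {{\mathcal P}}

\begin{document}

\title[]{A short proof of the extended \\ Bourgain-Sarnak-Ziegler theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

{\bf Abstract.} We give a short proof of the extension of the Bourgain-Sarnak-Ziegler theorem due to Cafferata, Perelli and Zaccagnini. It needs only the Cauchy-Schwarz inequality and the estimates of Chebyshev and Mertens, and it removes one of the three terms in their bound. We also give a quick deduction of their estimates for polynomial exponential sums with modular coefficients.

\vskip.5cm
\section{Introduction}

Let $a(n)$ and $\phi(n)$ be arithmetical functions of modulus at most 1, with $a(n)$ multiplicative. The theorem of Bourgain-Sarnak-Ziegler \cite{BSZ}, which has a forerunner in K\'atai \cite{Kat}, derives cancellation in
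\[
S(x)=\sum_{n\leq x}a(n)\phi(n)
\]
from cancellation in the sums $\sum_m\phi(pm)\overline{\phi(qm)}$, where $p\neq q$ are primes. Cafferata-Perelli-Zaccagnini \cite{CPZ} obtained a quantitative extension, in which $a(n)$ has to be bounded only at the primes and in mean square. The purpose of this note is to prove their result more simply, and in a slightly sharper form.

\smallskip
The letters $p,q$ are reserved for primes. We write $|\A|$ for the size of a set $\A\subset\NN$, $\|\theta\|$ for the distance from $\theta$ to the nearest integer, and $e(\theta)=e^{2\pi i\theta}$. Our hypotheses are exactly those of \cite{CPZ}.

\smallskip
{\bf Assumptions.} Fix $0<\delta\leq1/10$. For large $x$, let $\tau=\tau(x)\leq1$, $H=H(x)$ and $K=K(x)$ be given, with
\begin{equation}
\label{1-1}
\log^\delta x<H<K<x^\delta.
\end{equation}
The function $a(n)$ is multiplicative, $a(p)\ll1$ and $\phi(n)\ll1$. For all $z,w$ with $H^2/2\leq z<w\leq2K^2$, the set $\P$ of the primes in $(z,w]$ and their product $P$ have the following two properties.

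\smallskip
(a) For $\overline{P}\in\{1,P\}$ and $y\gg x/w$,
\[
\sum_{\substack{n\leq y\\ (n,\overline{P})=1}}|a(n)|^2\ll y\prod_{p|\overline{P}}\Big(1-\frac1p\Big).
\]

(b) For $w-z\asymp\sqrt z$ and $y\asymp x/z$,
\[
\sum_{\substack{p,q\in\P\\ p\neq q}}\Big|\sum_{m\leq y}\phi(pm)\overline{\phi(qm)}\Big|\ll\tau\frac{zy}{\log^2z}.
\]

\medskip
{\bf Theorem 1.} {\sl If these assumptions hold and $x$ is large, then
\[
S(x)\ll x\Big(\sqrt\tau+\frac{\log H}{\log K}\Big).
\]
The implied constant depends only on $\delta$ and on the constants implied in the assumptions.}

\medskip
Theorem 1 of \cite{CPZ} is the same estimate with the additional term $x/\sqrt{H\log H}$ on the right.

\smallskip
From \cite{BSZ} and \cite{CPZ} we take the plan of writing $n=pm$, where $p$ is the least prime factor of $n$ in a given range, and of applying the Cauchy-Schwarz inequality to short blocks of primes. The blocks between consecutive squares, and the computation in Section 2.2, come from \cite{CPZ}. There, the integers missed by the blocks are covered by several auxiliary sets, which are counted separately. The Brun-Titchmarsh theorem is applied three times, and an upper bound sieve is quoted. The present proof is shorter because of two observations.

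\smallskip
The first is that one should fix the cofactor $m$ rather than the block. The primes $p$ which go with a given $m$ form an initial segment of the range, so {\it each $m$ cuts at most one block}. A single trivial count then deals at once with repeated primes, with two primes in one block, and with the boundary $pm\leq x$.

\smallskip
The second is that, by \eqref{1-1}, the range may always be started at $(H\log^2x)^2$ instead of $H^2$ at no cost. After this change it suffices to bound the number of primes in a block by the length of the block, and the term $x/\sqrt{H\log H}$ never arises. The integers with no prime factor in the range are counted in one display by a classical device of Chebyshev type, see Hall \cite{Hal}.

\smallskip
The other arguments known to us do not seem to offer a shorter way to Theorem 1. K\'atai's proof by the Tur\'an-Kubilius inequality is brief, but it saves only the square root of $\sum_p1/p$, which here is about $\sqrt{\log(\log K/\log H)}$. Ramar\'e's identity, as implemented in Proposition 2.2 of Green \cite{Gre}, leads to the term $\log H/\log K$. However, that result concerns $|a(n)|\leq1$, relies on a fourth moment computation for the weights, and involves pairs $p,q$ which are far apart and hence not covered by (b). Further generalizations of the criterion, with automorphic applications, are due to Jiang-L\"u \cite{JL1},\cite{JL2}.

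\medskip
We next consider the application given in \cite{CPZ}. Let $f$ be a holomorphic Hecke cusp form for the full modular group, $\lambda_f(n)$ its normalized Hecke eigenvalues, and $\mu_f(n)$ the Dirichlet inverse of $\lambda_f(n)$. Put
\[
S_a(x,\xi)=\sum_{n\leq x}a(n)e(\xi(n)).
\]

\medskip
{\bf Theorem 2} (\cite{CPZ}){\bf .} {\sl Uniformly for real polynomials $\xi$ of degree at most $k$,
\[
S_{\lambda_f}(x,\xi)\ll_{f,k}x\frac{\log\log x}{\log x}\quad\text{and}\quad S_{\mu_f}(x,\xi)\ll_{f,k}x\frac{\log\log x}{\sqrt{\log x}}.
\]}

\medskip
We deduce both bounds by one argument. Following the strategy of Green-Tao \cite{GT2}, we use Weyl's inequality in its inverse form, which we quote from \cite{GT1}. This avoids choosing separate parameters for each coefficient of $\xi$. For sharper and more general estimates of this kind, obtained by a longer method, see He-Wang \cite{HW}.

\bigskip
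\section{Proof of Theorem 1}

\smallskip
{\bf 2.1. Set up.}
The Cauchy-Schwarz inequality and (a), with $\overline{P}=1$ and $y=x$, give
\begin{equation}
\label{2-1}
\sum_{n\in\A}|a(n)|\ll\sqrt{x|\A|}\qquad\text{for every }\A\subset\NN\cap[1,x].
\end{equation}
Put $N=\lceil H\log^2x\rceil$ and $L=\lfloor K\rfloor$, so that $\log N\asymp\log H$ by \eqref{1-1}. If $N\geq L$, then $\log K\ll\log H$ and the theorem follows from \eqref{2-1}. So let $N<L$. The assumptions then apply to every subinterval of $(N^2,L^2]$. For integers $N<\nu\leq L$ define
\[
\P_\nu=\{p:(\nu-1)^2<p\leq\nu^2\}\quad\text{and}\quad P_\nu=\prod_{N^2<p\leq\nu^2}p.
\]
Mertens' theorem shows that
\begin{equation}
\label{2-2}
\prod_{p|P_\nu}\Big(1-\frac1p\Big)\ll\frac{\log H}{\log\nu}.
\end{equation}

Let $\ell(n)$ be the least prime factor of $n$ exceeding $N^2$, or $\infty$ if there is none, and let
\[
t(m)=\min\big(\ell(m),x/m\big).
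\]
For $p>N^2$, the inequality $p\leq t(m)$ says precisely that $\ell(pm)=p$ and $pm\leq x$. Hence the integers $n\leq x$ with $(n,P_L)>1$ are exactly the products
\begin{equation}
\label{2-3}
n=pm,\qquad p\in\P_\nu,\quad N<\nu\leq L,\quad p\leq t(m),
\end{equation}
and each occurs once. Let $\I$ be the set of those for which $\nu^2\leq t(m)$, and let $\J$ consist of all other $n\leq x$. Accordingly, write $S(x)=S_\I(x)+S_\J(x)$.

\medskip
{\bf 2.2. Estimating $S_\I(x)$.}
Since $\nu^2$ is not a prime, $\nu^2\leq t(m)$ means that $m\leq x/\nu^2$ and $(m,P_\nu)=1$. In particular $a(pm)=a(p)a(m)$ for $p\in\P_\nu$, and so
\[
S_\I(x)=\sum_{N<\nu\leq L}T_\nu,\qquad T_\nu=\sum_{\substack{m\leq x/\nu^2\\ (m,P_\nu)=1}}a(m)\sum_{p\in\P_\nu}a(p)\phi(pm).
\]
With $y=x/\nu^2$, the Cauchy-Schwarz inequality yields
\[
|T_\nu|^2\leq\Big(\sum_{\substack{m\leq y\\ (m,P_\nu)=1}}|a(m)|^2\Big)\sum_{m\leq y}\Big|\sum_{p\in\P_\nu}a(p)\phi(pm)\Big|^2
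\ll y\frac{\log H}{\log\nu}\Big(\nu y+\frac{\tau\nu^2y}{\log^2\nu}\Big).
\]
Here the first factor is bounded by (a) and \eqref{2-2}. In the second we expand the square, and use $|\P_\nu|\leq2(\nu-1)$ on the diagonal and (b) off it. Therefore
\begin{equation}
\label{2-4}
S_\I(x)\ll x\sum_{\nu>N}\Big(\frac1{\nu^{3/2}}+\frac{\sqrt{\tau\log H}}{\nu\log^{3/2}\nu}\Big)\ll\frac{x}{\sqrt N}+x\sqrt\tau.
\end{equation}

\medskip
{\bf 2.3. Estimating $S_\J(x)$.}
If a product \eqref{2-3} lies in $\J$, then $(\nu-1)^2<t(m)<\nu^2$. Thus $m$ determines $\nu$, and leaves at most $2(\nu-1)\leq2\sqrt{x/m}$ choices for $p$. The number of such products is at most
\[
\sum_{m\leq x/N^2}2\sqrt{x/m}\leq\frac{4x}{N},
\]
so by \eqref{2-1} they contribute $O(x/\sqrt N)$.

\smallskip
The rest of $\J$ is $\A=\{n\leq x:(n,P_L)=1\}$, a set containing all divisors of its elements. We use $\sum_{n\leq x}\log(x/n)\leq x$ and $\log n=\sum_{md=n}\Lambda(d)$, and then the estimates of Chebyshev and Mertens, to get
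\[
|\A|\log x\leq x+\sum_{m\in\A}\sum_{d\leq x/m}\Lambda(d)\ll\sum_{m\in\A}\frac xm\leq x\prod_{\substack{p\leq x\\ p\nmid P_L}}\Big(1-\frac1p\Big)^{-1}\ll x\log x\,\frac{\log H}{\log K}.
\]
Since $|a(n)|\leq1+|a(n)|^2$, this bound together with (a) and \eqref{2-2} shows that $\A$ contributes $O(x\log H/\log K)$. Hence
\begin{equation}
\label{2-5}
S_\J(x)\ll\frac{x}{\sqrt N}+x\frac{\log H}{\log K}.
\end{equation}
As $\sqrt N\geq\log x\geq\log K$, adding \eqref{2-4} and \eqref{2-5} proves Theorem 1. \qed

\bigskip
\section{Proof of Theorem 2}

\smallskip
In this section $a(n)$ is either $\lambda_f(n)$ or $\mu_f(n)$, implied constants may depend on $f$ and $k$, and $x$ is large in terms of $f$ and $k$. The constant term of $\xi$ plays no role, so we take $\xi(n)=\alpha_1n+\dots+\alpha_kn^k$ with $k\geq1$.

\medskip
{\bf 3.1. Modular coefficients.}
Deligne's bound $|\lambda_f(n)|\leq d(n)$, where $d(n)$ is the divisor function, and the identity
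\begin{equation}
\label{3-1}
\sum_{n=1}^\infty\frac{\mu_f(n)}{n^s}=\prod_p\Big(1-\frac{\lambda_f(p)}{p^s}+\frac1{p^{2s}}\Big)
\end{equation}
show that in both cases $|a(n)|\leq d(n)$ and $|a(p)|=|\lambda_f(p)|\leq2$.

\medskip
{\bf Lemma 3.1.} {\sl Assumption {\rm (a)} holds for all $H,K$ satisfying \eqref{1-1}.}

\medskip
{\it Proof.} As in \cite{CPZ}, we use a special case of Shiu's theorem \cite{Shi}: uniformly for $y\geq2$ and for multiplicative $g$ with $0\leq g(n)\leq d(n)^2$,
\begin{equation}
\label{3-2}
\sum_{n\leq y}g(n)\ll\frac{y}{\log y}\exp\Big(\sum_{p\leq y}\frac{g(p)}p\Big).
\end{equation}
The Rankin-Selberg series $\sum_n|\lambda_f(n)|^2n^{-s}$ converges for $s>1$ and has a simple pole at $s=1$, see Chapter 13 of \cite{Iwa}. Taking the logarithm of its Euler product, we find that
\[
\sum_p|a(p)|^2p^{-s}=-\log(s-1)+O(1)\qquad(1<s\leq3).
\]
For $u\geq2$ and $s=1+1/\log u$, Chebyshev's estimate gives $\sum_{p\leq u}(p^{-1}-p^{-s})+\sum_{p>u}p^{-s}\ll1$. Consequently
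\[
\sum_{p\leq u}\frac{|a(p)|^2}{p}=\log\log u+O(1).
\]
Now let $g(n)=|a(n)|^2$ if $(n,\overline{P})=1$, and $g(n)=0$ otherwise. Since $y\gg x/w$ forces $y>w$, the right side of \eqref{3-2} is $O(y)$ if $\overline{P}=1$, and $O(y\log z/\log w)$ if $\overline{P}=P$. By Mertens' theorem this is (a). \qed

\medskip
We also need two published bounds for linear phases. For some absolute $c>0$, uniformly in $u\geq1$ and $\alpha\in\RR$,
\begin{equation}
\label{3-3}
\begin{split}
\sum_{n\leq u}\lambda_f(n)e(\alpha n)&\ll\sqrt u\log2u,\\
\sum_{n\leq u}\mu(n)\lambda_f(n)e(\alpha n)&\ll ue^{-2c\sqrt{\log u}}.
\end{split}
\end{equation}
The first is Wilton's estimate, see Theorem 5.3 of \cite{Iwa}, and the second is contained in Theorem 1.1 of Fouvry-Ganguly \cite{FG}. Set
\[
R=x^{1/3}\ \text{ if }a=\lambda_f,\qquad R=e^{c\sqrt{\log x}}\ \text{ if }a=\mu_f.
\]
Both assertions of Theorem 2 then take the form
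\begin{equation}
\label{3-4}
S_a(x,\xi)\ll x\frac{\log\log x}{\log R}.
\end{equation}

\medskip
{\bf Lemma 3.2.} {\sl If $\psi(n)$ has period $Q$ and $|\psi(n)|\leq1$, then for $u\leq x$}
\[
\sum_{n\leq u}a(n)\psi(n)\ll\frac{Qx}{R}.
\]

\medskip
{\it Proof.} Such a function is a linear combination of the $Q$ characters $e(bn/Q)$, with coefficients of modulus at most 1. So we may replace $e(\alpha n)$ by $\psi(n)$ in \eqref{3-3} at the cost of a factor $Q$. This settles the case of $\lambda_f$. Next, \eqref{3-1} gives
\[
\sum_{n\leq u}\mu_f(n)\psi(n)=\sum_{h\leq\sqrt u}\mu^2(h)\sum_{\substack{m\leq u/h^2\\ (m,h)=1}}\mu(m)\lambda_f(m)\psi(h^2m).
\]
The weight attached to $\mu(m)\lambda_f(m)$, including the condition $(m,h)=1$, has period $hQ$. Hence for $h\leq x^{1/4}$ the inner sum is $\ll Qxh^{-1}e^{-c\sqrt{2\log x}}$. For $h>x^{1/4}$ it is trivially $\ll xh^{-2}\log x$. Summing over $h$ completes the proof. \qed

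\medskip
{\bf 3.2. Major arcs estimates.}
Put $B=3k+1$ and define $K$ by $K^{B(k+1)}=\sqrt R$. Then $K<x^{1/10}$, and $K$ exceeds any fixed power of $\log x$. We place $\xi$ in the major arcs if there are integers $r_j$ with
\begin{equation}
\label{3-5}
1\leq r_j\leq K^B\quad\text{and}\quad\|r_j\alpha_j\|\leq K^Bx^{-j}\qquad(1\leq j\leq k),
\end{equation}
and in the minor arcs otherwise.

\smallskip
If \eqref{3-5} holds, write $\alpha_j=b_j/r_j+\beta_j$ with integers $b_j$ and $|\beta_j|\leq K^Bx^{-j}$. The function $e(\sum_jb_jn^j/r_j)$ has period $r_1\cdots r_k\leq K^{Bk}$, while $e(\sum_j\beta_ju^j)$ has total variation $O(K^B)$ on $0\leq u\leq x$. Partial summation and Lemma 3.2 therefore give
\[
S_a(x,\xi)\ll K^{B(k+1)}\frac xR=\frac{x}{\sqrt R},
\]
which is stronger than \eqref{3-4}.

\medskip
{\bf 3.3. An inverse Weyl lemma.}
We use the following form of Weyl's inequality.

\medskip
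{\bf Lemma 3.3.} {\sl There is $C=C(k)$ with the following property. Let $0<\epsilon<1/2$, $Y\in\NN$ and $\theta_1,\dots,\theta_k\in\RR$, and suppose that
\[
\Big|\sum_{m\leq Y}e(\theta_1m+\dots+\theta_km^k)\Big|>\epsilon Y.
\]
Then some integer $1\leq r\leq\epsilon^{-C}$ satisfies $\|r\theta_j\|\leq\epsilon^{-C}Y^{-j}$ for $1\leq j\leq k$.}

\medskip
This is Proposition 4.3 of Green-Tao \cite{GT1}, applied with the test function $e(\cdot)$. It is stated there for the coefficients in the basis $\binom mj$. Multiplying $r$ by $k!$ and enlarging $C$ gives the version above.

\medskip
{\bf 3.4. Minor arcs estimates.}
Let $\xi$ lie in the minor arcs. We apply Theorem 1 with $\phi(n)=e(\xi(n))$, $\delta=1/10$, $H=\log x$ and $K$ as in Section 3.2. By Section 3.1, only (b) remains to be checked.

\smallskip
Let $p\neq q$ and $y$ be as in (b), so that $p,q\leq K^3$ and $Y=\lfloor y\rfloor\geq x/K^3$. We claim that
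\begin{equation}
\label{3-6}
\Big|\sum_{m\leq y}\phi(pm)\overline{\phi(qm)}\Big|\leq\frac{y}{\log^4x}.
\end{equation}
If not, Lemma 3.3 applies with $\theta_j=(p^j-q^j)\alpha_j$ and $\epsilon=\log^{-4}x$. Since $\epsilon^{-C}\leq K$, the positive integers $r_j=r|p^j-q^j|$ satisfy
\[
r_j\leq K^{3j+1}\quad\text{and}\quad\|r_j\alpha_j\|\leq KY^{-j}\leq K^{3j+1}x^{-j}.
\]
This gives \eqref{3-5}, a contradiction.

\smallskip
There are $O(z)$ pairs $p,q$ in (b), and $z\leq x$. Hence \eqref{3-6} yields (b) with $\tau=\log^{-2}x$ and with a constant independent of $\xi$. Since $\log K\asymp\log R$, Theorem 1 now gives \eqref{3-4}, and Theorem 2 follows. \qed

\bigskip
\end{document}
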